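\documentclass[onecolumn,12pt]{IEEEtran}

\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{defn}{Definition}

\newcommand{\bx}{\mathbf{x}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bc}{\mathbf{c}}

\begin{document}

\title{Joint Source-Channel Relaying by Induction\\ on the Number of Decoders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lossless transmission of a discrete memoryless source through a network of relays with side information is revisited. G\"und\"uz, Erkip, Goldsmith and Poor found the source-channel code rate that decode-and-forward (DF) relaying attains in this setting. A short, self-contained proof of their theorem is given by induction on the number of decoding terminals. The induction step takes a random code that serves $k-1$ terminals, draws one copy of it for each source sequence, and lets the previous source block decide which copy carries the present one. To the $k$th terminal, the copies form an ordinary point-to-point random codebook. The step does not depend on how the given code works, so the only estimate in the proof is a point-to-point one. No binning, typical sets, layered codebook construction or sliding decoding window is needed. The argument covers any number of relays and destinations.
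\end{abstract}

\section{Introduction}\label{s:intro}

A relay can learn about a source in two ways: by listening to the channel, and by observing a signal correlated with the source. In decode-and-forward (DF) relaying it combines the two, recovers the source, and then helps the terminals further along the route. The main theorem of G\"und\"uz, Erkip, Goldsmith and Poor \cite{GEGP} gives the resulting rate for any number of relays. It has one condition for each decoding terminal, and each condition has the form of a point-to-point coding theorem. The purpose of this paper is to show that the theorem follows from the point-to-point case by a short induction.

DF was introduced for channel coding with one relay in \cite{CEG}. Sliding-window decoding \cite{Carleial} and backward decoding \cite{Willems} later gave other ways to reach the same rate. The former is extended to many relays in \cite{XK05} and \cite{KGG05}. The latter is extended by means of nested blocks in \cite{KGG03}, \cite{Sikora}, \cite{XK07} and \cite{WuXie}. The multiple-relay DF rate can also be extracted from the general coding theorem of \cite{LeeChung}, whose own proof is considerably more involved. Side information is treated for one relay in \cite{GE07} and \cite{Kwak}, and for several relays in \cite{Sefidgaran} and \cite{GEGP}.

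Two proofs are given in \cite{GEGP}. The first, which is the shortest earlier proof we know, builds a superposition codebook with a layer for each transmitter. Its $i$th decoder tests typicality against the side information and over a window of $i$ channel blocks, and the exponents of these tests are added by the chain rule. The second bins the source separately for each decoder and uses nested backward decoding. Its schedule grows quickly with the network, and it is written out for two relays.

Our proof never writes down a code for the whole network. It carries a simple property through an induction: for each fixed source sequence, the inputs that the code is meant to produce are independent and identically distributed (i.i.d.) over the choice of the code. Because of this property, the \emph{choice of code} can itself carry a source block to one more terminal. The terminals already served know the choice, and lose nothing.

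Several ingredients are borrowed. The nesting of blocks, with one new decoder at each level, is that of \cite{KGG03} and \cite{Sikora}, and our recursion unrolls into a nested backward decoding scheme. Giving each source sequence its own codeword, without binning, follows Tuncel \cite{Tuncel}. The likelihood-ratio estimate is standard; see \cite{Shannon57} and \cite{YAG}. Our contribution is the induction hypothesis, which lets each level use the preceding one as a black box, and which we have not seen elsewhere. Like other nested schemes, ours has a long decoding delay. The theorem places no limit on delay, but the sliding-window scheme is better in this respect.

Section \ref{s:setup} describes the model, and Section \ref{s:ptp} proves the point-to-point lemma. The theorem is stated and discussed in Section \ref{s:main}, and carried over to several destinations in Section \ref{s:rbn}. Section \ref{s:conc} concludes the paper. The induction is in the Appendix; with Lemma \ref{l:ptp}, it is the entire proof.

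All alphabets are finite. We write $X_{a:b}=(X_a,\ldots,X_b)$ and $X_{\pi(a:b)}=(X_{\pi(a)},\ldots,X_{\pi(b)})$. Boldface letters denote blocks of channel symbols, and $p^n$ denotes the $n$-fold product of a distribution or conditional distribution $p$. A ratio whose denominator is a vanishing entropy is read as $+\infty$.

\section{Problem Setup}\label{s:setup}

The terminals are $T_0,\ldots,T_M$. Terminal $T_j$ observes $S_j^m$, where the tuples $(S_0,\ldots,S_M)$ are i.i.d.\ in time with an arbitrary joint distribution. Here $S_0$ is the source and the other signals are side information. The terminals share a memoryless channel $p(y_1,\ldots,y_M|x)$, whose input $x=(x_0,\ldots,x_M)$ lies in $\mathcal{X}=\mathcal{X}_0\times\cdots\times\mathcal{X}_M$. As usual, we realize the outputs at time $t$ as a fixed function of the input at time $t$ and a noise variable $Z_t$. The $Z_t$ are i.i.d.\ and independent of the source and side information.

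Some of the terminals are destinations. In the \emph{relay network} with $K$ relays, $M=K+1$, the only destination is $T_{K+1}$, and its input $X_{K+1}$ is constant.

\begin{defn}
An $(m,n)$ \emph{code} specifies $X_0^n$ as a function of $S_0^m$, and the input of $T_j$ at time $t$ as a function of $(S_j^m,Y_j^{t-1})$, for $1\le j\le M$ and $1\le t\le n$. It also gives each destination $T_j$ a decoder, which estimates $S_0^m$ from $(S_j^m,Y_j^n)$. An error occurs if any of these estimates is wrong.
\end{defn}

\begin{defn}
A source-channel code rate $r\geq 0$ is \emph{achievable} if some sequence of $(m,n)$ codes with $m,n\to\infty$ and $m/n\ge r$ has error probability tending to zero. The supremum of such rates is the \emph{source-channel capacity}.
\end{defn}

Given an input distribution $p(x)$, we abbreviate
\begin{equation}\label{e:IH}
I_k=I(X_{0:k-1};Y_k|X_{k:M}),\qquad H_k=H(S_0|S_k),\qquad 1\le k\le M.
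\end{equation}

\section{Point-to-point Channel: One Codeword per Source Sequence}\label{s:ptp}

Fix $p(x)$ and $k$, and put $U=X_{k:M}$. Suppose for the moment that a single transmitter knows $W=S_0^m$ and controls all the inputs, and that $T_k$ is the only receiver.

Draw $\bu\sim p^n(u)$. Given $\bu$, draw codewords $\bc(w)\in\mathcal{X}^n$, one for each $w\in\mathcal{S}_0^m$, independently from $p^n(x|\bu)$. Thus components $k,\ldots,M$ of every codeword equal $\bu$. The codebook is independent of the source, side information and noise. The transmitter sends $\bc(W)$. Terminal $T_k$ receives $\by$ and outputs a $w$ that maximizes
\[
p^m(w|S_k^m)\,p^n(\by|\bc(w)),
\]
breaking ties by a fixed rule. Let $\delta_k(m,n)$ be its error probability, averaged over the codebook.

The following is the direct part of the theorem of Shamai and Verd\'u \cite{SV}, in the form without binning \cite{Tuncel} and with $\bu$ as a time-sharing sequence.

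\begin{lem}\label{l:ptp}
If $n\to\infty$ and $m/n\to\rho$ with $0<\rho<I_k/H_k$, then $\delta_k(m,n)\to0$.
\end{lem}

\begin{IEEEproof}
If $H_k=0$, only $w=W$ has a positive score and there is no error. Otherwise, note that the decoder maximizes
\[
\Lambda(w)=p^m(w|S_k^m)\,\frac{p^n(\by|\bc(w))}{p^n(\by|\bu)} .
\]
Given $(W,S_k^m,\bu,\by)$, each $\bc(w)$ with $w\ne W$ still has distribution $p^n(x|\bu)$, so the fraction has mean one. Hence $\mathbb{E}\sum_{w\neq W}\Lambda(w)\le1$. An error requires that this sum exceed $n$ or that $\Lambda(W)\le n$. By Markov's inequality,
\[
\delta_k(m,n)\le \frac1n+\Pr\{\Lambda(W)\le n\}.
\]
Now $\log\Lambda(W)$ is a sum of $m$ i.i.d.\ terms of mean $-H_k$ and $n$ i.i.d.\ terms of mean $I_k$. So $\frac1n\log\Lambda(W)\to I_k-\rho H_k>0$ in probability, and the last term vanishes.
\end{IEEEproof}

\section{Main Results}\label{s:main}

We now return to the relay network. A route $\pi$ lists the terminals that decode, in order.

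\begin{thm}\label{t:main}
Let $1\le N\le K+1$, let $\pi:\{0,\ldots,N\}\to\{0,\ldots,K+1\}$ be injective with $\pi(0)=0$ and $\pi(N)=K+1$, and let $J$ be the set of relays outside its range. The rate $r$ is achievable if, for some $p(x_0,\ldots,x_K)$,
\begin{equation}\label{e:main}
r<\frac{I(X_{\pi(0:i-1)};Y_{\pi(i)}\,|\,X_{\pi(i:N-1)},X_J)}{H(S_0|S_{\pi(i)})},\qquad i=1,\ldots,N.
\end{equation}
If $X_J$ is independent of the other inputs, the same holds with $X_J$ deleted from (\ref{e:main}).
\end{thm}

The last sentence follows from the first assertion, since conditioning on such an $X_J$ can only increase the mutual information. It is \cite[Theorem 1]{GEGP}, with the convention that unused relays send constant or independent inputs. That convention is not spelled out in \cite{GEGP}, where the proofs are written for $J=\emptyset$, but it cannot simply be dropped. For example, let $K=1$, let $S_0$ be a fair bit, let $S_1$, $S_2$ and $Y_1$ be constant, and let $Y_2=X_1$. No positive rate is achievable. Yet with $N=1$ and $X_0=X_1$ a fair bit, the condition without $X_J$ would read $r<1$. The form (\ref{e:main}) is valid for every input distribution.

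The proof is in the Appendix, and its idea is as follows. Suppose that a random code serves the first $k-1$ decoders on the route. Take one copy of it for each source sequence $w$, and let $\bx_w(s)$ be what the whole network should transmit under copy $w$ when the source block is $s$. View $\bx_w(s)$ as an array with rows $w$ and columns $s$. Then
\begin{itemize}
\item each row is a good code for the first $k-1$ decoders;
\item each column is a random codebook as in Section \ref{s:ptp}.
\end{itemize}
Let the previous source block select the row and the present one the column. The first $k-1$ decoders work forward in time, so they know the row and find the column. The $k$th works backward, so it knows the column and finds the row.

As in \cite{GEGP}, the rate is optimal for degraded networks. We include the standard converse for completeness; Theorem \ref{t:main} does not depend on it. The relay network is \emph{physically degraded} if $X_{0:i-1}\to(Y_i,X_{i:M})\to Y_{i+1:M}$ is a Markov chain for $i=1,\ldots,K$ and every input distribution.

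\begin{thm}[{\cite[Theorem 2]{GEGP}}]\label{t:deg}
If the relay network is physically degraded and $S_0\to S_1\to\cdots\to S_{K+1}$ is a Markov chain, the source-channel capacity is $\sup_{p(x)}\min_{1\le i\le K+1}I_i/H_i$.
\end{thm}

\begin{IEEEproof}
Achievability is Theorem \ref{t:main} with $\pi$ the identity. For the converse, fix $i$. Let $A$ collect the side information of $T_i,\ldots,T_M$, and let $V_t$ collect their outputs at time $t$. The Markov chain of the sources and Fano's inequality give
\[
mH_i=H(S_0^m|A)\le\sum_{t=1}^n I(S_0^m;V_t|A,V^{t-1})+o(m).
\]
The inputs of $T_i,\ldots,T_M$ at time $t$ are functions of $(A,V^{t-1})$, and the channel is memoryless. So the $t$th term is at most $I(X_{0:i-1};Y_{i:M}|X_{i:M})$, evaluated at the input distribution $p_t$ of time $t$. By degradedness this equals $I_i$ at $p_t$. Since $I_i$ is concave in the input distribution, $mH_i\le nI_i+o(m)$ at $p=\frac1n\sum_t p_t$. This $p$ is the same for every $i$, and the claim follows.
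\end{IEEEproof}

\section{Extension to Relay-Broadcast Networks}\label{s:rbn}

Let $M=K+L$, and let $T_{K+1},\ldots,T_{K+L}$ all be destinations, each of which may also transmit. The Appendix shows that every terminal on the route decodes, and it makes no assumption on which inputs are constant. It therefore also proves the following.

\begin{thm}[{\cite[Theorem 3]{GEGP}}]\label{t:rbn}
Let $\pi$ be a permutation of $\{0,\ldots,M\}$ with $\pi(0)=0$, and suppose that every destination is among $T_{\pi(1)},\ldots,T_{\pi(N)}$. The rate $r$ is achievable if, for some $p(x_0,\ldots,x_M)$,
\begin{equation}\label{e:rbn}
r<\frac{I(X_{\pi(0:i-1)};Y_{\pi(i)}\,|\,X_{\pi(i:M)})}{H(S_0|S_{\pi(i)})},\qquad i=1,\ldots,N.
\end{equation}
\end{thm}

The case $K=0$ includes the direct parts of the two broadcast capacity results discussed in \cite{GEGP}: the one of \cite{Tuncel}, where no destination transmits, and \cite[Lemma 1]{GEGP}, where one does.

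\section{Conclusion}\label{s:conc}

We have derived the DF source-channel code rate of a relay-broadcast network from point-to-point random coding. A single step adds one decoder to an existing random code, by using the previous source block to select a copy of that code. The step is the same for the first relay, for later relays and for destinations. It also shows that backward decoding reaches this rate without binning the source.

\appendices

\section{Proof of Theorem \ref{t:main}: Code selection and backward decoding}

Relabel the terminals so that $\pi(i)=i$ for $i\le N$, with the unused ones numbered $N+1,\ldots,M$. In the notation (\ref{e:IH}), both (\ref{e:main}) and (\ref{e:rbn}) become
\begin{equation}\label{e:cond}
r<I_k/H_k,\qquad k=1,\ldots,N.
\end{equation}
Fix $p(x)$ satisfying (\ref{e:cond}). We construct codes with which all of $T_1,\ldots,T_N$ decode.

A \emph{script} for an $(m,n)$ code is a map $\bx:\mathcal{S}_0^m\to\mathcal{X}^n$. It states what the whole network is supposed to transmit for each source sequence.

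\begin{defn}\label{d:ens}
For $0\le k\le M$, a \emph{$k$-ensemble} of size $(m,n)$ is a random $(m,n)$ code with decoders at $T_1,\ldots,T_k$, together with a random script. The pair is independent of the source, side information and noise, and satisfies the following.
\begin{itemize}
\item[(A)] For each fixed $s$, the block $\bx(s)$ has distribution $p^n$.
\item[(B)] Terminals $T_k,\ldots,T_M$ send blocks that are fixed by the code, whatever they observe. These blocks are components $k,\ldots,M$ of $\bx(s)$ for every $s$.
\end{itemize}
A run of the code \emph{fails} unless the transmitted inputs equal $\bx(S_0^m)$ and all of $T_1,\ldots,T_k$ output $S_0^m$. The failure probability is averaged over the ensemble as well.
\end{defn}

There is a $0$-ensemble of every size that never fails. Draw one block from $p^n$, let it be $\bx(s)$ for all $s$, and let each terminal send its component.

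\begin{lem}\label{l:step}
Let $1\le k\le M$ and $B\ge1$. If there is a $(k-1)$-ensemble of size $(m,n)$ with failure probability $\epsilon$, then there is a $k$-ensemble of size $(Bm,(B+1)n)$ with failure probability at most $B\,(\epsilon+\delta_k(m,n))$.
\end{lem}

\begin{IEEEproof}
In the given ensemble, let $\bu$ be the fixed block sent by $T_k,\ldots,T_M$. By (A) and (B), $\bu\sim p^n(u)$, and given $\bu$ each $\bx(s)$ has distribution $p^n(x|\bu)$.

\emph{Code generation:} Independently for $b=1,\ldots,B+1$, do the following. Draw $\bu_b\sim p^n(u)$. Then, independently for each $w\in\mathcal{S}_0^m$, draw a code $C_{b,w}$ with script $\bx_{b,w}$ from the given ensemble conditioned on $\bu=\bu_b$. By construction,
\begin{itemize}
\item[(i)] for fixed $b$ and $w$, the pair $(C_{b,w},\bx_{b,w})$ is distributed as the given ensemble;
\item[(ii)] for fixed $b$ and $s$, the family $(\bx_{b,w}(s))_{w}$ is distributed as the codebook $(\bc(w))_w$ of Section \ref{s:ptp}.
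\end{itemize}

\emph{Encoding:} Cut the source into blocks $W_1,\ldots,W_B$ of length $m$, and cut the side information likewise. Put $W_0=W_{B+1}=s_*$, a fixed sequence known to all. The new script for channel block $b=1,\ldots,B+1$ is
\[
\bx_{b,W_{b-1}}(W_b).
\]
In block $b$, terminals $T_k,\ldots,T_M$ send $\bu_b$. Each $T_j$ with $j<k$ enters block $b$ with an estimate $w$ of $W_{b-1}$, which is exact if $j=0$ or $b=1$. If $b\le B$, it plays its part in $C_{b,w}$ on the $b$th blocks of its observations, and so ends the block with an estimate of $W_b$. If $b=B+1$, it sends its component of $\bx_{B+1,w}(s_*)$. See Table \ref{t:sched}.

Property (B) is immediate. Property (A) holds because, for a fixed source sequence, the $B+1$ blocks of the script are independent and each has distribution $p^n$.

\begin{table}[t]
\centering
\caption{One induction step. Terminal $T_k$ decodes from right to left, the others from left to right.}
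\label{t:sched}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|c|c|c|c|c|}
\hline
Block & $1$ & $2$ & $\cdots$ & $B$ & $B+1$\\ \hline
Script & $\bx_{1,s_*}(W_1)$ & $\bx_{2,W_1}(W_2)$ & $\cdots$ & $\bx_{B,W_{B-1}}(W_B)$ & $\bx_{B+1,W_B}(s_*)$\\ \hline
$T_1,\ldots,T_{k-1}$ find & $W_1$ & $W_2$ & $\cdots$ & $W_B$ & \\ \hline
$T_k$ finds & & $W_1$ & $\cdots$ & $W_{B-1}$ & $W_B$\\ \hline
\end{tabular}
\end{table}

\emph{Decoding:} Terminals $T_1,\ldots,T_{k-1}$ output the estimates they have already made. Terminal $T_k$ estimates $W_b$ in the order $b=B,\ldots,1$. Let $s$ be its estimate of $W_{b+1}$, starting from $s=s_*$. It applies the decoder of Section \ref{s:ptp} with the codebook $(\bx_{b+1,w}(s))_w$, its received block $b+1$, and its side information block $b$.

\emph{Analysis of probability of error:} For $b=1,\ldots,B$ define two events. Both refer to the true source blocks, and neither refers to the terminals' earlier estimates.
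\begin{itemize}
\item $E_b$: the code $C_{b,W_{b-1}}$ fails when run on the $b$th blocks of source, side information and noise.
\item $F_b$: the decoder of Section \ref{s:ptp} does not return $W_b$ when it is given the codebook $(\bx_{b+1,w}(W_{b+1}))_w$, side information block $b$ of $T_k$, and the output at $T_k$ that the codeword indexed by $W_b$ produces with noise block $b+1$.
\end{itemize}
Each source block is independent of the codes, the noise, and the source and side information of all other blocks. Conditioning on $W_{b-1}$ and using (i) therefore gives $\Pr(E_b)=\epsilon$. Conditioning on $W_{b+1}$ and using (ii) gives $\Pr(F_b)=\delta_k(m,n)$.

Suppose that none of these $2B$ events occurs. If $T_0,\ldots,T_{k-1}$ know $W_{b-1}$, where $b\le B$, they all use $C_{b,W_{b-1}}$. The other terminals send $\bu_b$, as that code prescribes. Block $b$ is then a run of that code, and since $E_b$ does not occur, it follows the script and $T_0,\ldots,T_{k-1}$ know $W_b$. By induction this holds for all $b\le B$, and so block $B+1$ follows the script too.

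Consequently, if $T_k$ knows $W_{b+1}$, its decoder receives exactly the data described in $F_b$, and returns $W_b$. By downward induction $T_k$ recovers every block. The new code thus does not fail, and the union bound proves the lemma.
\end{IEEEproof}

To finish, choose $\rho>r$ that still satisfies (\ref{e:cond}), and fix $B$ so large that $\rho\,(B/(B+1))^N>r$. Start from the $0$-ensemble of size $(\lceil\rho n\rceil,n)$ and apply Lemma \ref{l:step} for $k=1,\ldots,N$. The resulting $k$-ensembles have sizes $(m_k,n_k)=(B^k\lceil\rho n\rceil,(B+1)^kn)$, and their failure probabilities satisfy
\[
\epsilon_0=0,\qquad \epsilon_k\le B\,\bigl(\epsilon_{k-1}+\delta_k(m_{k-1},n_{k-1})\bigr).
\]
Let $n\to\infty$. The ratio $m_{k-1}/n_{k-1}$ has a positive limit that is at most $\rho<I_k/H_k$, so each $\delta_k$ term vanishes by Lemma \ref{l:ptp}. Hence $\epsilon_N\to0$. Some code in the $N$-ensemble has error probability at most $\epsilon_N$, and its rate is $m_N/n_N>r$. This proves Theorems \ref{t:main} and \ref{t:rbn}.

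\begin{thebibliography}{99}

\bibitem{GEGP} D.~G\"und\"uz, E.~Erkip, A.~Goldsmith, and H.~V. Poor, ``Joint source-channel cooperative transmission over relay-broadcast networks,'' arXiv:1202.5967, Feb. 2012.

\bibitem{CEG} T.~M. Cover and A.~El~Gamal, ``Capacity theorems for the relay channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~25, no.~5, 1979.

\bibitem{Carleial} A.~B. Carleial, ``Multiple-access channels with different generalized feedback signals,'' \emph{IEEE Trans. Inf. Theory}, vol.~28, no.~6, 1982.

\bibitem{Willems} F.~M.~J. Willems, ``Informationtheoretical results for the discrete memoryless multiple access channel,'' Ph.D. dissertation, Katholieke Universiteit Leuven, 1982.

\bibitem{XK05} L.-L. Xie and P.~R. Kumar, ``An achievable rate for the multiple-level relay channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~51, no.~4, 2005.

\bibitem{KGG05} G.~Kramer, M.~Gastpar, and P.~Gupta, ``Cooperative strategies and capacity theorems for relay networks,'' \emph{IEEE Trans. Inf. Theory}, vol.~51, no.~9, 2005.

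\bibitem{KGG03} G.~Kramer, M.~Gastpar, and P.~Gupta, ``Capacity theorems for wireless relay channels,'' in \emph{Proc. Allerton Conf. Commun., Control, Comput.}, 2003.

\bibitem{Sikora} M.~Sikora, J.~N. Laneman, M.~Haenggi, D.~J. Costello, Jr., and T.~E. Fuja, ``Bandwidth- and power-efficient routing in linear wireless networks,'' \emph{IEEE Trans. Inf. Theory}, vol.~52, no.~6, 2006.

\bibitem{XK07} L.-L. Xie and P.~R. Kumar, ``Multisource, multidestination, multirelay wireless networks,'' \emph{IEEE Trans. Inf. Theory}, vol.~53, no.~10, 2007.

\bibitem{WuXie} X.~Wu and L.-L. Xie, ``A unified relay framework with both D-F and C-F relay nodes,'' arXiv:1209.4889, 2012.

\bibitem{LeeChung} S.-H. Lee and S.-Y. Chung, ``A unified approach for network information theory,'' arXiv:1401.6023, 2014.

\bibitem{GE07} D.~G\"und\"uz and E.~Erkip, ``Reliable cooperative source transmission with side information,'' in \emph{Proc. IEEE Inf. Theory Workshop}, 2007.

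\bibitem{Kwak} R.~Kwak, W.~Lee, A.~El~Gamal, and J.~M. Cioffi, ``Relay with side information,'' in \emph{Proc. IEEE Int. Symp. Inf. Theory}, 2007.

\bibitem{Sefidgaran} M.~Sefidgaran, B.~Akhbari, Y.~Mohsenzadeh, and M.~R. Aref, ``Reliable source transmission over relay networks with side information,'' in \emph{Proc. IEEE Int. Symp. Inf. Theory}, 2009.

\bibitem{Tuncel} E.~Tuncel, ``Slepian--Wolf coding over broadcast channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~52, no.~4, 2006.

\bibitem{Shannon57} C.~E. Shannon, ``Certain results in coding theory for noisy channels,'' \emph{Information and Control}, vol.~1, no.~1, 1957.

\bibitem{YAG} M.~H. Yassaee, M.~R. Aref, and A.~Gohari, ``A technique for deriving one-shot achievability results in network information theory,'' arXiv:1303.0696, 2013.

\bibitem{SV} S.~Shamai and S.~Verd\'u, ``Capacity of channels with uncoded side information,'' \emph{European Trans. Telecommun.}, vol.~6, no.~5, 1995.

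\end{thebibliography}

\end{document}
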